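\documentclass[12pt,aps]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Zeros of the Orbital Magnetization in Quantum Dots with Any Number of Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Pacs: 73.21.La, 75.75.-c

\begin{abstract}
It is shown that the orbital magnetization of a circular or deformed parabolic quantum dot with $A$ electrons vanishes at $A^{1+o(1)}$ different fields in any given field interval. For even $A$ each zero belongs to a closed shell. A lower bound on the number of zeros is also proved for weak Coulomb interaction, spin splitting and low temperature. All closed shells without magnetization are determined for integer ratios of the eigenmodes, and infinite sequences of them are found at infinitely many fractional ratios.
\end{abstract}

Semiconductor quantum dots hold a controlled number of electrons in a nearly parabolic potential. Their addition energies reveal shells like those of atoms and nuclei \cite{Tar,RM}. A perpendicular magnetic field splits the oscillation of the electrons into two modes with frequencies $\Omega_+$ and $\Omega_-$, and new shells form whenever the ratio $\rho=\Omega_+/\Omega_-$ is a simple fraction.

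Heiss and Nazmitdinov \cite{HN} found that the orbital magnetization disappears for some of these shells: for the electron numbers $A=4,12,24,\ldots$ at $\rho=2$, and for $A=6,18,\ldots$ at $\rho=3$. The same two sequences are given in the later review \cite{BNY}. For large dots, strong low-temperature fluctuations of the magnetization have been described by Poisson summation and trace formulas \cite{YF,GHJ}, and the response of ensembles is enhanced at resonant fields \cite{TTA}. In spectral geometry, the frequency ratio that optimizes the eigenvalues of an oscillator globally has been studied in \cite{MS,Lar}. To our knowledge, none of this work settles which electron numbers admit a vanishing magnetization, or at how many fields.

We show that the effect needs neither special electron numbers nor integer ratios. Every sufficiently large dot, of any deformation, has at least a constant times $A/(\ln A\,\ln\ln A)^2$ zeros of the orbital magnetization in any fixed interval of fields, and at most a constant times $A$. The proof rests on an exact formula for closed shells at arbitrary $\rho$. This formula also classifies the integer ratios completely and yields new magic sequences at fractional ones.

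We use the model of \cite{HN}, that is $H=\sum_{j=1}^A h_j$ with
\begin{equation}
h=\frac{1}{2m^*}(\vec p-e\vec A)^2+\frac{m^*}{2}(\omega_x^2x^2+\omega_y^2y^2),
\label{ham}
\end{equation}
where $\vec A=[\vec B\times\vec r]/2$ and $\vec B=(0,0,B)$, $B>0$. Each orbital holds two electrons. Spin splitting, interaction and temperature are added at the end. The orbital $(n_+,n_-)$ has the energy $\hbar\Omega_+(n_++\frac12)+\hbar\Omega_-(n_-+\frac12)$, where \cite{HN}
\begin{equation}
\Omega_+\Omega_-=\omega_x\omega_y\equiv\omega_0^2,\qquad
\Omega_+^2+\Omega_-^2=\omega_x^2+\omega_y^2+4\omega_L^2
\label{mod}
\end{equation}
and $\omega_L=|e|B/2m^*$. Hence $\rho>1$ increases strictly with $B$. In units of $\hbar\omega_0$ the ground state energy is
\begin{equation}
E=\sqrt\rho\,\Sigma_++\Sigma_-/\sqrt\rho,\qquad
\Sigma_\pm=\sum_{j=1}^A(n_\pm+\tfrac12)_j ,
\label{en}
\end{equation}
so that field and deformation enter only through $\rho$. Equation (\ref{mod}) gives $d\ln\rho/d\omega_L=8\omega_L/(\Omega_+^2-\Omega_-^2)$. With $\mu_B^{\rm eff}=|e|\hbar/2m^*$ the orbital magnetization is therefore
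\begin{equation}
M=-\mu_B^{\rm eff}\,\frac{4\omega_L\Omega_-}{\Omega_+^2-\Omega_-^2}\,D,
\qquad D=\rho\Sigma_+-\Sigma_- .
\label{mag}
\end{equation}
The condition $D=0$ has the form of the self-consistency condition for nuclear shapes \cite{BM}.

We speak of a closed shell when $A$ is even and a gap separates the occupied orbitals from the empty ones. Write a Fermi energy in this gap as $\hbar\Omega_-[\rho(m+\frac12)-\eta]$, with $m$ an integer. One can always take $0\le\eta<\rho$, but what follows holds for $-\frac12<\eta<\rho+\frac12$. The orbitals with $n_+\ge m$ are empty. For $i=1,\ldots,m$, those with $n_+=m-i$ are filled for $n_-<\ell_i$, where $\ell_i$ is the integer nearest to $i\rho-\eta$. Thus $\Sigma_+=\sum_i(2m-2i+1)\ell_i$ and $\Sigma_-=\sum_i\ell_i^2$. We put $\ell_i=i\rho-\varphi_i$. The terms in $\rho^2$ cancel from $D$ because $\sum_i i(2m+1-3i)=0$, and we obtain
\begin{equation}
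D=\sum_{i=1}^m\bigl[\rho(4i-2m-1)\varphi_i-\varphi_i^2\bigr],\qquad
A=\rho\,m(m+1)-2\sum_{i=1}^m\varphi_i .
\label{D}
\end{equation}
In terms of the rounding errors $\theta_i=\eta-\varphi_i$, which obey $|\theta_i|<\frac12$, this reads
\begin{equation}
D=m\,\eta(\rho-\eta)-\sum_{i=1}^m\theta_i\bigl[\rho(4i-2m-1)-2\eta\bigr]-\sum_{i=1}^m\theta_i^2 .
\label{Dth}
\end{equation}

For $\rho=p/q$, always taken in lowest terms, the levels lie on the grid $\hbar\Omega_-[j+(p+q)/2]/q$ with $j$ an integer. Its spacing is $\hbar\omega_0/\sqrt{pq}$. We then place the Fermi energy midway between two grid points, so that $2q\eta$ is an integer. The $\theta_i$ have period $q$, and in each period they take each of the values $[j-(q-1)/2]/q$, $j=0,\ldots,q-1$, once. In particular, the partial sums $\Theta_n=\theta_1+\cdots+\theta_n$ also have period $q$. Sawtooth sums of this kind are familiar from lattice point counting in triangles \cite{BR}.

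We first consider an integer ratio $\rho=k$. Here $\theta_i=0$ and $\eta=r\in\{0,\ldots,k-1\}$. The closed shells are given by $m\ge1$ and
\begin{equation}
A=k\,m(m+1)-2mr,\qquad D=m\,r(k-r).
\label{int}
\end{equation}
{\em At $\rho=k$ a closed shell has $M=0$ if and only if $A=k\,m(m+1)$, and every other closed shell is diamagnetic.} The cases $k=2,3$ are those of \cite{HN}. The choice $m=1$ gives a zero for every even $A\ge4$, provided the deformation allows the ratio $A/2$ to be reached.

The absence of paramagnetism singles out the integers. For arbitrary $\rho$, average Eq.~(\ref{D}) over $-\frac12<\eta<\frac12$. With $f_i$ the fractional part of $i\rho$, the variable $\varphi_i$ equals $f_i$ with weight $1-f_i$, and $f_i-1$ with weight $f_i$. This gives the sum rule
\begin{equation}
\langle D\rangle=-\sum_{i=1}^m f_i(1-f_i).
\end{equation}
{\em Every non-integer ratio therefore has a paramagnetic closed shell for each $m\ge1$.}

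Infinite sequences with $M=0$ nevertheless occur at fractional ratios $p/q$. Keep $\eta$ fixed and write $D(m)$ for the sum in Eq.~(\ref{D}). Since $\varphi_i$ has period $q$ and $\sum_{\nu=0}^{n-1}[4(i+q\nu)-2qn-1]=n(4i-2q-1)$, we have $D(nq)=nD(q)$. One zero with $m=q$ thus produces infinitely many. For $\rho=5/3$, the values $\eta=2$ and $\eta=-\frac13$ give $(\varphi_1,\varphi_2,\varphi_3)=(\frac53,\frac73,2)$ and $(-\frac13,-\frac23,0)$, respectively. In both cases $D(3)=0$. {\em At $\rho=5/3$ the orbital magnetization vanishes for}
\begin{equation}
A=n(15n\mp7)=8,\,22,\,46,\,74,\ldots
\end{equation}

{\em There are infinitely many fractional ratios with such a sequence.} Let $q$ be any multiple of $6$, and take
\begin{equation}
\rho=\frac{q^3}{6}+\frac{3q}{2}+\frac1q,\qquad \eta=\frac q6+\frac1{2q}.
\label{fam}
\end{equation}
Then $\varphi_i=q/6+i/q$ for $1\le i\le q/2$, and $\varphi_i=q/6+i/q-1$ for $q/2<i\le q$. Summation gives
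\[
\sum_{i=1}^q(4i-2q-1)\varphi_i=\frac{q^2}{6}+\frac{(q+1)(2q+1)}{6}-\frac{q(q+1)}{2}=\frac16,
\qquad
\sum_{i=1}^q\varphi_i^2=\frac{q^3}{36}+\frac q6+\frac{q^2+2}{12q}=\frac\rho6 ,
\]
so that $D(q)=0$.

Conversely, {\em a ratio $p/q$ with $q\ge2$ can carry infinitely many closed shells with $M=0$ only if $p\le508\,q^4$}. By Eq.~(\ref{fam}) the power $q^4$ cannot be lowered. To prove the bound, take $0\le\eta<\rho$ and note that Eq.~(\ref{Dth}) gives
\[
D(m+q)-D(m)=q\eta(\rho-\eta)+\rho Y-\frac{q^2-1}{12q},\qquad
Y=2q\Theta_m-4\sum_{j=1}^q j\,\theta_{m+j}.
\]
Here $qY$ is an integer and $|Y|\le3q^2$. The difference depends only on $\eta$ and on $m$ modulo $q$. There are finitely many such classes, so infinitely many zeros force the difference to vanish in one of them. Let $z$ be the smaller of the integers $2q\eta$ and $2p-2q\eta$, so that $0\le z\le p$. The condition becomes
\[
3z(2p-z)+12pY=q^2-1 .
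\]
It implies $3zp\le36pq^2+q^2$, hence $z\le13q^2$. Multiplying it by $q$ and reducing modulo $p$ shows that $p$ divides the positive integer $3z^2+q^2-1$, which is at most $508\,q^4$.

We now turn to the main question and vary the field for a fixed electron number, even or odd. A field counts as a zero if every ground state has $M=0$ there. For example, for $A=10$ the pair $(\Sigma_+,\Sigma_-)$ equals $(9,13)$, $(7,17)$ and $(5,25)$ in the ranges $1<\rho<2$, $2<\rho<4$ and $\rho>4$. The zeros are at $\rho=13/9$, $17/7$ and $5$. For a circular GaAs dot with $\hbar\omega_0=3$ meV they lie at $B\approx0.64$, $1.59$ and $3.1$ T, while $\rho=5/3$ corresponds to $0.90$ T. In all four cases the gap exceeds $0.7$ meV, well above the spin splitting.

Fix a closed interval $I$ of positive fields with nonzero length, and let $Z_I(A)$ be the number of zeros in it. From here on $c$ and $C$ denote positive constants, not the same at each occurrence, which depend only on the range of $\rho$ covered by $I$. We write $\Lambda=\ln A\,\ln\ln A$ for $A\ge16$. {\em For every sufficiently large $A$,}
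\begin{equation}
c\,\frac{A}{\Lambda^2}\le Z_I(A)\le CA .
\label{main}
\end{equation}
{\em On the whole positive field axis there are at most $A(1+\frac12\ln A)$ zeros. Each zero is a strict local minimum of $E$ at a rational value of $\rho$, and for even $A$ it is a closed shell.} Since $I$ is arbitrary, the zeros become dense as $A\to\infty$.

The proof starts from the exact form of $E$ near a rational ratio $p/q$. Denote the mode energies of an orbital at this ratio by $u_\pm=(p/q)^{\pm1/2}(n_\pm+\frac12)$. Let $E_F$ be the highest occupied level there and $E_0$ the total energy. At $\rho=(p/q)e^{2t}$ the orbital has the energy
\[
(u_++u_-)\cosh t+(u_+-u_-)\sinh t .
\]
Put $s=\sinh t$. Apart from the common factor $\cosh t$, each level changes by a fraction of at most $|s|$. Distinct levels at $t=0$ are at least $1/\sqrt{pq}$ apart. The shell at $E_F$ therefore stays separated from all others in the window
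\begin{equation}
|s|\le s_0=\frac{1}{4E_F\sqrt{pq}} .
\end{equation}

Within this shell the values of $u_+-u_-$ form an arithmetic progression, so they are symmetric about their mean $\bar u$. If the shell holds $j$ electrons, these take the lowest values for $t>0$ and the highest for $t<0$. The corresponding sums are $j\bar u\mp J$ with $J\ge0$. Throughout the window we thus have
\begin{equation}
E(s)=E_0\sqrt{1+s^2}-J|s|+b\,s .
\label{loc}
\end{equation}
The coefficient $b$ is the sum of $u_+-u_-$ over the lower shells, plus $j\bar u$. It lies between the values of $D\sqrt{q/p}$ for the two closed shells with the level $E_F$ empty and full. Moreover, $J>0$ exactly when the shell is partly filled and contains at least two orbitals.

The upper bounds follow quickly. At irrational $\rho$ the orbitals are nondegenerate, so the sums $\Sigma_\pm$ change only at the cusps $J>0$. At a cusp two ground states have different $M$, so it is not a zero. For even $A$, every partly filled shell gives a cusp. Between cusps, Eq.~(\ref{en}) has at most one stationary point, a strict minimum at the rational value $\rho=\Sigma_-/\Sigma_+$.

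At a cusp two orbitals of the last shell differ by a multiple of $(q,-p)$, so one of them has $n_+\ge q$. All orbitals with $pn_++qn_-<pq$ are then filled. Their unit squares cover a triangle of area $pq/2$, whence $pq\le A$. There are at most $CA$ such fractions in the range of $I$. Altogether there are at most $\sum_{q\le\sqrt A}A/q-1$ of them with $p>q$. This proves both upper bounds. The order $A\ln A$ for the number of configurations is known from the theory of corner cuts \cite{CRST}.

For the lower bound we show that $E$ both rises and falls in many of the windows. Counting lattice points in a triangle shows that $E_F$ and $E_0$ are of exact order $A^{1/2}$ and $A^{3/2}$, uniformly on $I$. Hence $s_0$ is of exact order $1/(q\sqrt A)$. The function $G(s)=E_0\sqrt{1+s^2}-Js$ has $G''\ge E_0/2$ on $[0,s_0]$, so
\[
G(s_0)-2G(s_0/2)+G(0)\ge E_0s_0^2/8 .
\]
On one half of $[0,s_0]$ its increment $\Delta G$ must then satisfy $|\Delta G|\ge E_0s_0^2/16$. By Eq.~(\ref{loc}), the increment of $E$ is $\Delta G+bs_0/2$ on this half and $-\Delta G+bs_0/2$ on its mirror image. Suppose that
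\begin{equation}
|b|\le E_0s_0/16 .
\label{cond}
\end{equation}
Then the two increments have opposite signs, and both have modulus at least $E_0s_0^2/32\ge c\sqrt A/q^2$. No information about the filling of the last shell is needed, and this is why the result holds for every $A$.

To verify Eq.~(\ref{cond}), let $q\ge2$ and expand $p/q=[a_0;a_1,\ldots,a_r]$ as a continued fraction with $a_r\ge2$. Let $q_0,\ldots,q_r=q$ be the denominators of the convergents, and put $K=a_1+\cdots+a_r$. We estimate $\Theta_n$ by Ostrowski's method \cite{Ost}. The Denjoy--Koksma inequality \cite{Her} states that, for a function of period $1$, mean zero and variation $V$ per period, the sum over $q_j$ consecutive points of a progression with step $\rho$ has modulus at most $V$. Now $\theta_i$ is the value at $i\rho-\eta$ of a sawtooth function with $V=2$. Every $n<q$ can be written as $\sum_{j<r}\nu_jq_j$ with integers $0\le\nu_j\le a_{j+1}$. By periodicity, $|\Theta_n|\le2K$ for all $n$.

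Summation by parts in Eq.~(\ref{Dth}) now gives $|D|\le CmK$ for every closed shell. For the two shells that bracket $b$ we have $m\le C\sqrt A$, so $|b|\le C\sqrt A\,K$. Since $E_0s_0\ge cA/q$, Eq.~(\ref{cond}) holds whenever
\begin{equation}
qK\le c\sqrt A .
\label{good}
\end{equation}

It remains to find many fractions with small $K$. The typical size $\ln q\,\ln\ln q$ of $K$ is known \cite{ABH}, and we give a short proof of the estimate we need. For $Q\ge Q_0$, with $Q_0$ depending only on the range of $\rho$, the middle half of this range contains at least $c_1Q^2$ reduced fractions with $2\le q\le Q$, where $c_1>0$ is fixed. Let $\|\cdot\|$ denote the distance to the nearest integer. If $a_{j+1}\ge a$, then $v=q_j<q$ satisfies
\[
0<\|vp/q\|\le\frac{1}{av},
\]
and a given $v$ occurs for at most two indices $j$. As $p$ runs modulo $q$, the product $vp$ takes each multiple of $g=\gcd(v,q)$ exactly $g$ times. The inequality therefore holds for at most $2q/(av)$ residues $p$. Summing over $v$ and $q$, we find that our fractions have altogether at most $CQ^2(\ln Q)/a$ partial quotients $a_j\ge a$ with $j\ge1$.

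Choose $L$ as a sufficiently large constant times $\ln Q$. At most $c_1Q^2/4$ of the fractions then have some $a_j>L$. For the others, the values of $K$ add up to at most
\[
CQ^2\ln Q\sum_{a\le L}\frac1a\le CQ^2\ln Q\,\ln\ln Q .
\]
Hence at least $c_1Q^2/2$ fractions have $K\le C\ln Q\,\ln\ln Q$. For $Q\le c\sqrt A/\Lambda$ they all satisfy Eq.~(\ref{good}).

The windows of these fractions have half-widths of at most $C/(q\sqrt A)$ in $\rho$, while two distinct fractions are at least $1/(qq')$ apart. For $Q\le c\sqrt A$ and large $A$, the windows are therefore disjoint and lie within $I$. We have proved the following statement.

$(*)$ {\em For $Q_0\le Q\le c\sqrt A/\Lambda$, the interval $I$ contains at least $cQ^2$ disjoint windows, in each of which $E$ both rises and falls by at least $c\sqrt A/Q^2$.}

Group the windows into consecutive pairs. A fall in the first window of a pair, followed by a rise in the second, encloses a local minimum of $E$. By Eq.~(\ref{loc}) a minimum cannot be a cusp, so it is a zero of $M$. Taking the largest admissible $Q$ completes the proof of Eq.~(\ref{main}).

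Because $(*)$ also bounds the heights of the oscillations, it carries over to the interacting dot. We add to $H$ the spin term $\mu^*B\sum_j\sigma_{z,j}$ and the Coulomb repulsion $\lambda\hbar\omega_0\sum_{i<j}l_0/|\vec r_i-\vec r_j|$, where $l_0=(\hbar/m^*\omega_0)^{1/2}$ and $\lambda\ge0$. We consider the canonical ensemble at temperature $T\ge0$ and put
\[
w=\frac{k_BT+|\mu^*|\max_I B}{\hbar\omega_0},\qquad \delta=w+\lambda A^{5/4}.
\]
{\em For all sufficiently large $A$, the total magnetization of this system vanishes at no fewer than}
\begin{equation}
c\,\min\{A/\Lambda^2,\;1/\delta\}-C
\label{rob}
\end{equation}
{\em fields in $I$.} In particular, the lower bound in Eq.~(\ref{main}) survives for $\delta\le\Lambda^2/A$.

We may assume $\delta\le1$, and we set $\hbar=m^*=\omega_0=k_B=1$. Let $F$ be the free energy, or the ground state energy if $T=0$. For an upper bound on $F$, use a Slater ground state of $H$ with at most one unpaired spin and with density $n(\vec r)$. Its spin energy is at most $w$, and its Coulomb energy is at most the direct term. We apply the Hardy--Littlewood--Sobolev inequality, H\"older's inequality, and the planar Lieb--Thirring inequality, which bounds $\int n^2$ by a constant times the magnetic kinetic energy \cite{LS}. The direct term is then at most
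\[
C\lambda\|n\|_{4/3}^2\le C\lambda\|n\|_1\|n\|_2\le C\lambda A\sqrt E\le C\lambda A^{7/4}.
\]

For a lower bound, drop the repulsion and bound the canonical partition function by the grand canonical one. The chemical potential is taken to be $E_F$, the highest occupied level of $H$ at the given field. If $\xi_\alpha$ are the single-particle energies, including the spin term and measured from $E_F$, this gives
\[
F\ge AE_F+\sum_\alpha\min(\xi_\alpha,0)-T\sum_\alpha\ln\bigl(1+e^{-|\xi_\alpha|/T}\bigr).
\]
Without spin splitting, the first two terms add up to $E$. The splitting changes the joint contribution of the two spin states of an orbital only if the orbital lies within $w$ of $E_F$, and then by at most $w$. A unit energy interval at distance $j$ from $E_F$ contains at most $C(\sqrt A+j)$ levels. Both the spin correction and the last term are therefore bounded by $Cw\sqrt A$. Together with the upper bound, this shows that on $I$
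\begin{equation}
|F-E|\le C\delta\sqrt A .
\label{FE}
\end{equation}

Now take $Q$ to be a small constant times $\min\{\sqrt A/\Lambda,\delta^{-1/2}\}$. If $Q<Q_0$, Eq.~(\ref{rob}) is trivial. Otherwise the rises and falls in $(*)$ exceed twice the bound (\ref{FE}). The continuous function $F(B)$ then rises and falls in each window as well, and has at least as many local minima as there are pairs of windows.

Let $B_0$ be one of these minima, and let $\Gamma$ be an equilibrium state at $B_0$. With $\Gamma$ held fixed, its energy minus $T$ times its entropy is a quadratic polynomial in $B$. By the variational principle, this polynomial is at least $F(B)\ge F(B_0)$ near $B_0$, with equality at $B_0$. Its derivative at $B_0$, which is minus the magnetization of $\Gamma$, must vanish. This proves Eq.~(\ref{rob}).

To summarize, a vanishing orbital magnetization is a property of every sufficiently large parabolic dot. In each interval of fields it occurs $A^{1+o(1)}$ times, and for even $A$ always at a closed shell. The known magic numbers are the cases $k=2,3$ of the complete rule $A=k\,m(m+1)$ for integer ratios. Further infinite sequences exist at infinitely many fractional ratios, for instance $A=8,22,46,\ldots$ at $\rho=5/3$. The logarithmic factor in Eq.~(\ref{main}) remains undetermined, and we have no closed list of the fractional ratios. The interacting result requires a coupling that decreases with $A$, so it does not extend to a fixed Coulomb strength in large dots.

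\end{document}
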